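\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{claim}{Claim}[section]
\newtheorem*{st}{Polynomial Straightening Theorem}
\newtheorem*{dit}{David Integrability Theorem}
\newtheorem*{mane}{Ma\~n\'e's Theorem}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem*{remarks}{Remarks}
\newtheorem*{notation}{Notation}

\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\G{\mathcal{G}}
\def\N{\mathcal{N}}
\def\U{\mathcal{U}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Dil}{Dil}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\id}{id}

\title{Straightening parabolic-like mappings\\ to polynomials}
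\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a parabolic-like mapping of any degree $d\geq 2$, with connected filled Julia set and with no irrationally indifferent fixed point, is conjugate on its filled Julia set to a \textit{polynomial} of degree $d$, conformally in the interior. Conversely, every polynomial with these two properties is conjugate in the same way to a rational map with a completely invariant parabolic basin. If the parabolic fixed point has no attracting petal inside the filled Julia set, the conjugacy is a David homeomorphism and the correspondence is a bijection. No assumption is made on the critical orbits, on renormalizability or on local connectivity.
\end{abstract}

\section{Introduction}

A \textit{parabolic-like map}, as defined by Lomonaco in \cite{L}, resembles a polynomial-like map \cite{DH} except near a parabolic fixed point, which has an attracting petal outside the filled Julia set. The Straightening Theorem of \cite{L} says that in degree $2$ such a map is hybrid equivalent to a rational map $z+1/z+A$, which is unique up to conjugacy if the filled Julia set is connected. In higher degree the same surgery gives a rational map with a completely invariant parabolic basin.

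The aim of this paper is to carry the straightening all the way to polynomials. This cannot be done quasiconformally, as an example from \cite{L} shows. The map $4z^2/(4+z^2)$ is parabolic-like around the closed basin of $0$, and on this set it is conjugate to $z^2$ on $\overline\D$. But the conjugacy has to send the parabolic point $2$ to the repelling point $1$. We prove that a conjugacy to a polynomial exists nevertheless, in every degree, whenever the filled Julia set is connected and contains no irrationally indifferent fixed point. Such fixed points are also allowed if no recurrent critical orbit accumulates on the parabolic point. We prove the converse as well, and uniqueness when the parabolic point has no petal inside the filled Julia set.

Let us recall what was known. Ha\"issinsky \cite{Ha} used David homeomorphisms to turn a repelling fixed point $\beta$ of a polynomial into a parabolic one, provided that the critical orbits stay away from $\beta$. Already in degree $2$ this condition fails for almost every parameter with respect to harmonic measure on the boundary of the Mandelbrot set (see \cite{PR}). Cui and Tan \cite{CT} treated both directions for geometrically finite maps, and Gao, Gao and Peng \cite{GGP} perturbed the parabolic basins of their simple parabolic maps into attracting ones. Petersen and Roesch \cite{PR} settled degree $2$ with Yoccoz puzzles: the connectedness locus of the family $z+1/z+A$ is homeomorphic to the Mandelbrot set, and corresponding maps are conjugate on their filled Julia sets. In higher degree the closest result is due to Luo, Lyubich and Mukherjee \cite{LLM}. They mate parabolic circle maps with polynomials which are either geometrically finite, or finitely renormalizable with all cycles repelling. For the other polynomials with all cycles repelling they obtain combinatorial matings. The limits of David surgery for general polynomials are pointed out again in \cite{LMM}.

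Our theorem applies to both classes of \cite{LLM} and under Ha\"issinsky's condition. It also applies to infinitely renormalizable maps and to maps with Cremer or Siegel cycles of period greater than $1$, whatever their critical orbits do. To our knowledge the David regularity of the conjugacy in this generality is new even for $d=2$.

As in \cite{Ha}, we change the conformal structure in a wedge at the marked fixed point and in the preimages of this wedge. There are two new ingredients. The first is an exponential bound for the area of the deep preimages, which holds even when critical orbits accumulate on the fixed point. The second deals with the direction from parabolic maps to polynomials, where the required structure does not satisfy David's condition. We reach it by infinitely many quasiconformal steps, and we use the area bound in each intermediate plane to show that the next step is small.

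After giving the definitions, we describe the geometry near the marked fixed point and construct suitable neighbourhoods of it. We then prove the area estimate, and finally we perform the surgery. The cases which remain open are listed in Section \ref{de}.

\section{Preliminaries}

We use freely the local theory of parabolic points \cite{Mi,Sh}, the classification of Fatou components and the absence of wandering domains \cite{Mi}. We also use prime ends and Lindel\"of's theorem \cite{Po}: if $\psi$ is a Riemann map and a curve in its range lands at a boundary point $x$, then the preimage of the curve lands at a point of the circle, where $\psi$ has nontangential limit $x$.

We denote the standard conformal structure by $\sigma_0$, and the dilatation of a measurable conformal structure $\sigma$ by $\Dil\sigma$. Two structures are \textit{at bounded distance} if their relative dilatation is bounded. A structure is \textit{David} if, for some $C,\alpha>0$,
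\begin{equation}\label{david}
\area\{\Dil\sigma>s\}\leq Ce^{-\alpha s}\qquad\mbox{for all } s\geq1 .
\end{equation}
A \textit{David homeomorphism} is an orientation preserving homeomorphism of class $W^{1,1}_{loc}$ which solves the Beltrami equation of a David structure.

\begin{dit}[\cite{Da}, \cite{AIM}]
Every David structure on $\widehat\C$ is of the form $\Phi^*\sigma_0$ for a David homeomorphism $\Phi$ of $\widehat\C$. Two David homeomorphisms which solve the same equation on an open set differ by postcomposition with a conformal map.
\end{dit}

A David homeomorphism is differentiable almost everywhere with positive Jacobian, it preserves null sets in both directions, and its inverse is in $W^{1,2}_{loc}$ \cite{AIM,HK}. Composing it on either side with a quasiconformal map gives locally a David homeomorphism \cite{LMMN}. By Tukia's theorem \cite{Tu}, a normalized sequence of David homeomorphisms of $\widehat\C$, with the same constants in (\ref{david}), has a subsequence converging uniformly to a David homeomorphism.

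If $\Dil\sigma\leq k$, and $\sigma=\sigma_0$ outside a subset $S$ of a fixed disc, then the \textit{principal solution} of $\sigma$, normalized by $\phi(z)=z+o(1)$ at infinity, satisfies
\begin{equation}\label{small}
\sup|\phi-\id|\leq C(\area S)^{1/p},
\end{equation}
where $C$ and $p>2$ depend only on $k$ and on the disc \cite[Chapter V]{Ah}.

\begin{mane}[\cite{Ma}]
Let $x$ be a point of the Julia set of a rational map $F$ which is neither a parabolic periodic point nor in the $\omega$-limit set of a recurrent critical point. Then $x$ has a neighbourhood $V$ such that the degree of $F^k$ on the components of $F^{-k}(V)$ is bounded independently of $k$.
\end{mane}

\begin{notation}
We write $\D(x,r)$ for a Euclidean disc, and $Q^r$ for the open $r$-neighbourhood of a set $Q$. The letters $c$ and $C$ denote positive constants which may change from line to line.
\end{notation}

\section{Definitions and statement of the Straightening Theorem}\label{de}

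We refer to \cite[Definition 3.1]{L} for parabolic-like maps $(f,U',U,\gamma)$. Recall that $f:U'\to U$ is a proper holomorphic map of degree $d\geq2$ between discs, with a fixed point $z_0$ of multiplier $1$. The invariant dividing arc $\gamma$ passes through $z_0$ and cuts $U'$ into two parts. One of them, $\Omega'$, is compactly contained in $U$. The other is mapped univalently and contains an attracting petal of $z_0$. The filled Julia set $K_f$ consists of the points whose orbit stays in $\Omega'\cup\{z_0\}$. \textit{We always assume that $K_f$ is connected.} We call $z_0$ the \textit{marked point}, and the prime end of $\widehat\C\setminus K_f$ at which $\gamma$ lands the \textit{marked prime end}.

The two external models are the Blaschke products
$$b_0(z)=z^d,\qquad b_1(z)=\frac{(d+1)z^d+d-1}{(d-1)z^d+d+1}.$$
The second has a triple fixed point at $1$, which attracts $\D$. The two are topologically conjugate on the unit circle.

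\begin{defi}\textbf{(Marked maps)}
A \textit{marked map} is a rational map $F$ of degree $d$, together with a conformal isomorphism $\psi$ from $\D$ onto a Fatou component $\A$, such that $\psi(0)=\infty$ and $F\circ\psi=\psi\circ b$, where $b=b_0$ or $b=b_1$. We call $F$ a \textit{marked polynomial} in the first case and a \textit{marked parabolic map} in the second. Its filled Julia set is $K=\widehat\C\setminus\A$, its marked point is $\beta=\lim_{r\to1}\psi(r)$, and its marked prime end is $1$.
\end{defi}

Thus a marked polynomial is a polynomial with connected Julia set and a chosen fixed ray. In both cases $\A$ is completely invariant, the Julia set is $J=\partial K$, and $\beta$ is a fixed point which is repelling or has multiplier $1$. Marked maps are considered up to affine conjugacies respecting $\psi$.

\begin{defi}\textbf{(Admissible maps)}
A parabolic-like map or a marked map is \textit{admissible} if at least one of the following holds:
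\begin{itemize}
\item[(a)] its filled Julia set contains no irrationally indifferent fixed point;
\item[(b)] its marked point is not in the $\omega$-limit set of a recurrent critical point.
\end{itemize}
An \textit{inner petal} is an attracting petal of the marked point which lies in the filled Julia set.
\end{defi}

A marked polynomial has no inner petal if and only if $\beta$ is repelling.

\subsubsection*{Conjugacies and the main result}

\begin{defi}\textbf{(Weak and David hybrid conjugacies)}
Consider two maps, each of them parabolic-like or marked. A \textit{weak hybrid conjugacy} between them is an orientation preserving homeomorphism $\varphi$ between neighbourhoods of their filled Julia sets $K_1$ and $K_2$ such that:
\begin{itemize}
\item $\varphi(K_1)=K_2$, and $\varphi$ respects the marked points and the marked prime ends;
\item $\varphi$ conjugates the maps on a neighbourhood of $K_1$ minus its marked point (hence on all of $K_1$);
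\item $\varphi$ is conformal in the interior of $K_1$.
\end{itemize}
If the first map is a polynomial, $\varphi$ is a David homeomorphism and $\bar\partial\varphi=0$ a.e.\ on $K_1$, we call $\varphi$ a \textit{David hybrid conjugacy}.
\end{defi}

A hybrid conjugacy in the sense of \cite{L} is a weak hybrid conjugacy. Weak hybrid conjugacies preserve the existence of inner petals, condition (b), and also condition (a), since multipliers of modulus one are topological invariants \cite{Na}.

\begin{st}
Let $d\geq2$.
\begin{enumerate}
\item Every admissible parabolic-like map of degree $d$ with connected filled Julia set, and every admissible marked parabolic map of degree $d$, is weakly hybrid conjugate to a marked polynomial of degree $d$.
\item Every admissible marked polynomial of degree $d$ is weakly hybrid conjugate to a marked parabolic map of degree $d$.
\item If there is no inner petal, then in 1 and 2 there is a David hybrid conjugacy, and the marked map for which such a conjugacy exists is unique.
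\end{enumerate}
In particular, David hybrid conjugacy is a bijection between the admissible marked polynomials with $\beta$ repelling and the admissible marked parabolic maps with no inner petal.
\end{st}

Existence follows from Proposition \ref{rational} and Theorem \ref{thm}, and uniqueness from Proposition \ref{unic}.

\begin{remarks}
\
\begin{itemize}
\item Every marked parabolic map can be mated with the Hecke group $\mathcal H_{d+1}$ by an algebraic correspondence \cite{BLLM}. By part 2, the same holds for every admissible polynomial, with weak hybrid conjugacy in place of hybrid conjugacy. For these polynomials this is the mating conjectured by Bullett and Freiberger (see \cite{BLLM}).
\item We expect that admissibility is unnecessary, but we do not prove it. The open case is that of a map which has both an irrationally indifferent fixed point and a recurrent critical orbit accumulating on the marked point. For quadratic polynomials this does not occur, by work of Dudko and Lyubich as reported in \cite{PR}.
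\item We do not prove uniqueness in the presence of inner petals. Unlike \cite{PR}, we make no claim about continuity in parameter space.
\end{itemize}
\end{remarks}

The first step of the straightening is known.

\begin{prop}[\cite{L,LPS}]\label{rational}
Every parabolic-like map of degree $d$ with connected filled Julia set is hybrid equivalent to a marked parabolic map of degree $d$.
\end{prop}
\begin{proof}
By \cite[Theorem 6.3]{L}, the map is hybrid equivalent to a parabolic-like map with any prescribed parabolic external class of degree $d$. By \cite{LPS}, the class of $b_1$ is such a class. As in \cite[Proposition 6.2]{L}, glue a neighbourhood of the filled Julia set to a disc carrying $b_1$, by means of the external equivalence. This gives a rational map of degree $d$ in which the glued disc is a completely invariant Fatou component.
\end{proof}

From now on $(F,\psi)$ is a marked map. The only preimage of $F(\infty)$ is $\infty$. Hence the preimage of a continuum containing $F(\infty)$ is a continuum. Consequently, \textit{if a simply connected domain omits $F(\infty)$, the components of its preimage are simply connected.}

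\section{Wedges and the model conjugacy}

\subsection{Wedges and strips}

We cut a punctured neighbourhood of $\beta$ into sectors. Each will carry coordinates $(\tau,y)\in[\tau_0,\infty)\times[0,1]$, where $\tau_0$ is a large integer and $\tau\to\infty$ at $\beta$.

For each attracting petal of $\beta$, take a Fatou coordinate $w$, with $w\circ F=w+1$. For large $Y$, its inverse extends univalently to $\{|\im w|\geq Y\}\cup\{\re w\geq Y\}$ and tends to $\beta$ at infinity. The half-planes $\pm\im w\geq Y$ cover neighbourhoods of ends of the adjacent repelling \'Ecalle cylinders. On this set put $\tau=\max(|\re w|,|\im w|)$, and let $y$ be the normalized arc length along the level curves of $\tau$. The part where $\tau\geq\tau_0$ is a \textit{petal wedge}. On it, $\sigma_0$ is at bounded distance from $d\tau^2+\tau^2dy^2$.

If $F$ is a polynomial we also use the \textit{ray wedge}, formed by the points
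$$\psi\big(\exp(-d^{-\tau}(1+i(2y-1)))\big),\qquad \tau\geq\tau_0,\quad 0\leq y\leq1 .$$
On it, $\sigma_0$ is at bounded distance from $d\tau^2+dy^2$.

The wedges are disjoint and lie in the Fatou set. Exactly one of them, the \textit{outer wedge}, lies in $\A$. Their sides are invariant curves, on which $F$ acts by $\tau\mapsto\tau-1$. These curves project to disjoint simple closed curves in the quotient torus of $\beta$, or in the repelling \'Ecalle cylinders. So each closed sector between consecutive wedges has a compact annulus as its quotient. Parametrizing this annulus, we obtain smooth coordinates $(\tau,y)$ on the sector, in which $\tau$ extends the function given on the two sides and
$$F(\tau,y)=(\tau-1,y)\qquad\mbox{for }\tau\geq\tau_0+1 .$$
We call these sectors \textit{strips}. On them, $\sigma_0$ is at bounded distance from $d\tau^2+dy^2$.

Let $\Lambda$ be the union of the wedges and $\beta$, and put
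$$\N=\{\tau\geq\tau_0\}\cup\{\beta\},\qquad D(t)=\{\tau>t\}\cup\{\beta\},\qquad \Lambda(t)=D(t)\cap\operatorname{int}\Lambda .$$
We take $\tau_0$ so large that $F$ is injective on the closed disc $\N$.

\subsection{The model conjugacy}

The same formulas define a ray wedge for $b_0$ and a petal wedge for $b_1$ in $\D$. We normalize the Fatou coordinate of $b_1$ by $w(0)=-1/2$, we use $w\circ\psi^{-1}$ in $\A$ if $F$ is a parabolic map, and we orient $y$ in the same way in both models. Then the outer wedge of $F$ is the image under $\psi$ of the wedge of its model. The following is a version of Ha\"issinsky's construction \cite{Ha}.

\begin{lemma}\label{model}
There is a locally quasiconformal homeomorphism $H:\D\to\D$ which maps the wedge of $b_0$ onto the wedge of $b_1$ preserving $(\tau,y)$, and which satisfies $H\circ b_0=b_1\circ H$ outside the union of the wedge and a compact subset of $\D$.
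\end{lemma}
\begin{proof}
The critical values of $w$ on $\D$ lie in $(-\infty,-1/2]$. By iterated lifting, $w^{-1}$ extends univalently to the complement of this half-line. It maps $(-1/2,\infty)$ onto $(0,1)$, and $1/2$ to the critical value $b_1(0)$. Put
\begin{align*}
T_0&=\{|z|\leq e^{-1}\}\cup\{e^{-\zeta}:|\im\zeta|\leq\re\zeta\leq1\},\\
T_1&=w^{-1}\big(\{|\im w|\geq Y\}\cup\{\re w\geq0\}\big)\cup\{1\}.
\end{align*}
Each $T_i$ is a closed Jordan domain which meets the unit circle only at $1$, contains the critical value of $b_i$ in its interior, and satisfies $b_i(T_i)\subset T_i$. Its boundary contains two invariant curves ending at $1$. They are parametrized by $t\geq0$, where $t=-\log_d\re\zeta$ or $t=-\re w$, and $t=\tau$ near $1$. The set $T_i'=b_i^{-1}(T_i)$ is a closed Jordan domain with $d$ tips on the circle. Its boundary meets $\partial T_i$ exactly at $1$ and in the parts $t\geq1$ of the two curves.

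Choose a piecewise smooth homeomorphism $H:T_0\to T_1$, locally quasiconformal away from $1$, which preserves $(\tau,y)$ on the wedge and $t$ on the two curves. Its boundary values lift to a homeomorphism $\partial T_0'\to\partial T_1'$ fixing $1$, and the lift agrees with $H$ on the common arc. Near the other $d-1$ tips, define $H$ by lifting the map between the wedges. What remains of $T_0'$ is a relatively compact Jordan domain in $\D$, with piecewise smooth boundary and no cusps. We extend $H$ quasiconformally over it.

Finally, $b_i:\D\setminus T_i'\to\D\setminus T_i$ is a trivial covering with $d$ sheets. Lifting sheet by sheet, we extend $H$ inductively to homeomorphisms $b_0^{-n}(T_0)\to b_1^{-n}(T_1)$. Since every orbit in $\D$ enters the interior of $T_i$, these sets exhaust $\D$.
\end{proof}

\section{Tame neighbourhoods of the marked point}

\begin{defi}
A compact set is \textit{tame} if the closure of its forward orbit meets $J$ in a finite set which contains no Cremer point and no point of $F^{-1}(\beta)\setminus\{\beta\}$.
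\end{defi}

The set $\Lambda$ and all compact subsets of the Fatou set are tame. Finite unions of tame sets are tame, and so is the preimage of a tame set which omits $\beta$.

\begin{lemma}\label{pull}
Let $E$ be a forward invariant tame set and $Q=E\cap J$. For every $\epsilon>0$ there are $0<\delta<r<\epsilon$ with the following property. Let $x_0,\dots,x_l$ be an orbit with $x_i\in Q^r$ for $i<l$, $x_l\notin Q^r$ and $\dist(x_l,J)<\delta$. Then $\D(x_l,3\delta)$ is disjoint from $E$, all its pullbacks along the orbit have diameter less than $\epsilon$, and $F^l$ has degree at most $d^{\#Q}$ on the pullback containing $x_0$.
\end{lemma}
\begin{proof}
For small $r$ the orbit follows the orbit of a point of $Q$, which lands on a repelling or parabolic cycle after at most $\#Q$ steps. Near each point of these cycles fix a small linearizing disc, or a union of small repelling petals, invariant under the local inverse branches. These sets cover $J\setminus Q$ near the cycles.

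The set $J\setminus Q^{r/2}$ is compact and disjoint from $E$. So for small $\delta$ the disc $\D(x_l,3\delta)$ misses $E$. If the orbit has reached a cycle, this disc also lies in one of the chosen sets, and its pullbacks along the cycle are univalent and small. The at most $\#Q$ remaining steps keep the pullbacks small, and each has degree at most $d$.
\end{proof}

Let $\B$ be an invariant attracting or parabolic Fatou component. It is simply connected, and $F|_\B$ is conformally conjugate to a Blaschke product of degree at least $2$ whose Julia set is the unit circle. At each repelling periodic point of this product, take a short arc in $\D$ which is orthogonal to the circle and straight in the linearizing coordinate. We call its image in $\B$ a \textit{ray}. Germs of rays are permuted by $F$. Every ray lands at a repelling or parabolic periodic point, by the usual argument \cite[\S18]{Mi}.

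The converse is classical for polynomials. We include a proof covering both types of marked maps, by the coding tree method of Przytycki \cite{Pr}.

\begin{lemma}\label{land}
Every repelling or parabolic periodic point $p\neq\beta$ is the landing point of a ray of $\A$.
\end{lemma}
\begin{proof}
Let $F^k$ fix $p$, with multiplier $1$ in the parabolic case, and let $h$ be its local inverse at $p$. The attracting petals of $p$, if any, lie in $K$. So for a small disc $B$ centred at $p$ we have $|h(z)-p|<|z-p|$ on $\overline\A\cap\overline B\setminus\{p\}$. Hence $h(\overline\A\cap\overline B)$ is a compact subset of $B$, and $h^n\to p$ uniformly on it.

Choose $z_*\in\A$ outside the orbit of $\infty$, and join it to each of its preimages under $F^k$ by an arc in $\A$ avoiding that orbit. The lifts of these arcs by $F^{km}$ have bounded hyperbolic diameter in $\A$ and tend to $J$. So their diameters tend to $0$ as $m\to\infty$.

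For large $m$ the finite set $B\cap F^{-km}(z_*)$ is not empty. For each of its points $x$, one of the lifts joins $h(x)$, inside $\A\cap B$, to a point $T(x)$ of the same set. Let $T^q(x)=x$. Concatenating these lifts and their images under iterates of $h$, we get a path $\ell\subset\A\cap B$ from $x$ to $h^q(x)$. Then $\bigcup_n h^{qn}(\ell)$ is a periodic curve in $\A$ landing at $p$. Its preimage under $\psi$ lands at a periodic point $\xi$ of $b$, where $\psi$ has nontangential limit $p$. Since $p\neq\beta$ we have $\xi\neq1$. So $\xi$ is repelling and its ray lands at $p$.
\end{proof}

The next proof is a fixed point count in the spirit of \cite{GM} and \cite{BFMOT}. It uses the circle map attached to an invariant continuum, as in \cite{DH,PM}.

\begin{prop}\label{tame}
If $F$ has no irrationally indifferent fixed point, then $\beta$ has arbitrarily small simply connected neighbourhoods with tame boundary.
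\end{prop}
\begin{proof}
Let $\B_0=\A,\B_1,\dots,\B_l$ be the invariant Fatou components. They are all attracting or parabolic. We choose finitely many cycles of rays.
\begin{itemize}
\item For each fixed point $p\neq\beta$ at which a non-fixed ray of $\A$ lands, we take the cycle of one such ray.
\item For each $i\geq1$ we take a cycle of three rays in $\B_i$. They land at distinct points: otherwise a Jordan curve in $K$ would separate $J=\partial\A$. We also take a cycle of rays of $\A$ landing at these three points.
\end{itemize}
Let $S$ be the set of landing points, and let $\G$ be the union of all iterated preimages of $S$ and of the $\B_i$. The set $\G$ is completely invariant and omits $\beta$.

Let $C_n$ be the union of the chosen closed rays and of a large closed disc in each $\B_i$. We take these discs so that $C_n$ is connected, $F(\infty)\in C_0$ and $C_n\cup F(C_n)\subset C_{n+1}$. We also let them grow so fast that every compact subset of $\bigcup\B_i$ lies in $F^{-n}(C_n)$ for large $n$. Then the sets $\Gamma_n=F^{-n}(C_n)$ form an increasing sequence of tame continua with union $\G$.

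Let $V_n$ be the component of $\widehat\C\setminus\Gamma_n$ containing $\beta$. It is simply connected, its boundary is tame, and $F(V_{n+1})\subset V_n$. So $X=\bigcap\overline{V_n}$ is a continuum with $F(X)\subset X$. We must show that $X=\{\beta\}$. Suppose not.

\begin{claim}
The set $X$ is disjoint from $\G$.
\end{claim}
\begin{proof}
A point of $\G$ in the Fatou set is interior to some $\Gamma_n$, so it is not in $X$. By invariance, it remains to show that $X\cap S=\varnothing$.

Let $p\in S$ be a fixed point. Joining its $q\geq2$ chosen rays inside $\A$, we get a graph in some $\Gamma_n$ with $q$ faces. The set $X\setminus\{p\}$ lies in one face. Near $p$, the map $F$ sends this face into a different one. So $p$ is not a limit of points of $X\setminus\{p\}$, and hence $p\notin X$.

Now consider a $3$-cycle in $S$. Join its three rays in $\B_i$ by a tripod, and do the same with three of its rays in $\A$, one for each point. We get a graph in some $\Gamma_n$ with three faces, and the closure of each face contains only two points of the cycle. So the invariant set $X$ contains none of them.
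\end{proof}

It follows that $X=\bigcap V_n$, so $X$ is full. The component of $F^{-1}(X)$ containing $X$ avoids $\G$, hence equals $X$. Let $\zeta:\widehat\C\setminus X\to\widehat\C\setminus\overline\D$ be a Riemann map fixing $\infty$. By reflection, $g=\zeta\circ F\circ\zeta^{-1}$ extends holomorphically across the unit circle, on which it is an analytic covering of some degree $e\geq1$. It is not the identity.

\begin{claim}
Every fixed point of $g$ on the circle is topologically repelling along the circle.
\end{claim}
\begin{proof}
Otherwise a fixed point attracts an adjacent arc. Then there is a small forward invariant domain $O$ outside $\overline\D$, with an arc of the circle on its boundary, on which $g^n$ converges uniformly to that point. The set $\zeta^{-1}(O)$ lies in an invariant Fatou component $\B_i$, and $\B_i\cap X=\varnothing$.

Choose a half-disc in $O$, centred on the circle, whose semicircle is mapped by $\zeta^{-1}$ to a crosscut with distinct endpoints. The image $O'$ of the half-disc is one of the two parts into which this crosscut divides $\B_i$. In the uniformization of $\B_i$ it contains a one-sided neighbourhood of an arc of the Julia set of the Blaschke product. So some point of $\B_i$ belongs to $F^n(O')$ for infinitely many $n$. This is impossible, because $F^n(O')$ tends uniformly to $X$.
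\end{proof}

Therefore $g$ has exactly $e-1$ distinct fixed points on the circle. Each has multiplicity $1$ plus twice the number of its attracting petals outside $\overline\D$. So their total multiplicity is $e-1+2\nu$, where $\nu$ is the total number of these petals.

Let $\mu$ be the number of fixed points of $F$ in $X$, counted with multiplicity. The fixed point index along a curve is a topological invariant. So $\mu$ is the winding number of $g(z)-z$ along a circle of radius slightly larger than $1$. From
$$g(1/\bar z)-1/\bar z=\overline{\left(\frac{z-g(z)}{z\,g(z)}\right)}$$
we see that the winding number along the reflected circle is $e+1-\mu$. The argument principle gives $2\mu-e-1=e-1+2\nu$, that is,
$$\mu=e+\nu .$$
On the other hand $\mu=m+\nu'$, where $m$ is the number of distinct fixed points in $X$, and $\nu'$ is the number of attracting petals at those of multiplier $1$. Each of these petals lies outside $X$ and contains an invariant curve tending to its fixed point. The image of this curve under $\zeta$ lands on the circle, so it enters an exterior attracting petal of $g$. Different petals of $F$ lie in different Fatou components, so they give different petals of $g$. Hence $\nu'\leq\nu$ and $m\geq e$.

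Finally, each fixed point in $X$ is repelling or parabolic, and it is the landing point of an invariant curve in $\A$. For $\beta$ take a side of the outer wedge. For the others use Lemma \ref{land} and $X\cap S=\varnothing$. The images of these curves under $\zeta$ land at fixed points of $g$, which are distinct by Lindel\"of's theorem. So $m\leq e-1$, a contradiction.
\end{proof}

\section{The area estimate}

For a small simply connected neighbourhood $D$ of $\beta$, let $D'$ be the union of the components of $F^{-1}(D)$ which do not contain $\beta$. As $D$ shrinks to $\beta$, the set $D'$ shrinks to $F^{-1}(\beta)\setminus\{\beta\}$. So \textit{the forward orbit of any given tame set eventually avoids $D'$}. For large $t$ define
$$\Lambda^*(t)=\bigcup_{k\geq0}F^{-k}\big(D'(t)\cap F^{-1}(\Lambda(t))\big).$$
Since $\Lambda$ is tame, this union is disjoint, and it does not meet $\Lambda$. We say that $z\in\Lambda^*(t)$ has \textit{depth} $\tau(F^{k+1}(z))$, and that $z\in\Lambda(t)$ has depth $\tau(z)$. Since strips are mapped to strips, $F^{-1}(\Lambda(t))\subset\Lambda\cup D'(t)$.

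We need the estimate in a family of conformal structures. If $\beta$ is repelling, the family consists of $\sigma_0$ alone, and we put $\omega_0\equiv1$. If $\beta$ is parabolic, put $\omega_0(\tau)=\tau$, fix a large integer $N$, and for $1\leq j\leq\infty$ let
$$\omega_j(\tau)=\begin{cases}\tau&\mbox{if }\tau\leq N,\\ \max\big(N,\ \tau-(j-1)N\big)&\mbox{if }\tau\geq N.\end{cases}$$
Let $\sigma_j$ be given by $d\tau^2+\omega_j(\tau)^2dy^2$ on the part $\tau>N$ of each petal wedge, and by $\sigma_0$ on the rest of $\Lambda$. On $\Lambda^*(N)$ we define it by pulling back by $F^{k+1}$, and elsewhere it is $\sigma_0$. For finite $j$ it has bounded dilatation.

Each pair $(\sigma,\omega)=(\sigma_j,\omega_j)$ has the following properties, with bounds independent of $N$ and $j$.
\begin{itemize}
\item The function $\omega$ is nondecreasing and $1$-Lipschitz, and $1\leq\omega(\tau)\leq\tau$.
\item $F^*\sigma=\sigma$ outside $\Lambda$.
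\item On each wedge, $\sigma$ is at bounded distance from $d\tau^2+\omega^2dy^2$ or from $d\tau^2+dy^2$. The first alternative holds on at least one wedge, which we call \textit{wide}.
\end{itemize}

\begin{prop}\label{area}
Let $F$ be admissible. There are constants $n_0,\eta,C,\alpha>0$ with the following property. If $N\geq n_0$, $j<\infty$ and the principal solution $\phi$ of $\sigma_j$ satisfies $\sup|\phi-\id|\leq\eta$, then for all $t\geq n_0$
$$\area\phi\big(\Lambda(t)\cup\Lambda^*(t)\big)\leq C\exp\left(-\alpha\int_{n_0}^t\frac{d\tau}{\omega_j(\tau)}\right).$$
\end{prop}

In the rest of this section we drop the index $j$, and all constants are independent of $N$ and $j$.

\begin{lemma}\label{mod}
If $\eta$ is small and $N$ is large, then for every integer $k\geq\tau_0$ the annulus $\phi(\{k<\tau<k+1\})$ has modulus at least $c/\omega(k)$.
\end{lemma}
\begin{proof}
Choose $\epsilon_0>0$ so that the collars $\{y\leq\epsilon_0\}$ and $\{y\geq1-\epsilon_0\}$ of the strips lie in the Fatou set. Together with $\beta$ they form a tame set, so $\sigma=\sigma_0$ on them for large $N$. On the wedges and collars there is therefore a $\sigma$-conformal metric $\rho_1\geq|d\tau|$ whose area in our annulus is at most $C\omega(k)$. On the strips let $\rho_2$ be the pullback of the Euclidean metric by $\phi\circ F^{k-\tau_0}$. It is $\sigma$-conformal and its area in the annulus is at most $C$.

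If a curve crosses the annulus within the wedges and collars, its $\rho_1$-length is at least $1$. Otherwise it has a subarc in a strip, of diameter at least $\epsilon_0$ in the coordinates $(\tau,y)$. The image of this subarc under $F^{k-\tau_0}$ has Euclidean diameter at least a constant $c_0$. So its $\rho_2$-length is at least $c_0-2\eta$. The metric $\rho_1+\rho_2$ gives the bound.
\end{proof}

\begin{lemma}\label{hole}
Let $\pi:W\to D$ be a proper holomorphic map of degree at most $L$ between simply connected proper subdomains of $\C$, and let $z\in W$. Suppose that $\Pi\subset D$ contains a hyperbolic disc of radius $1/L$ whose centre is at hyperbolic distance at most $L$ from $\pi(z)$. Then $\pi^{-1}(\Pi)$ contains a disc $\D(z',\varrho)$ with $|z-z'|\leq C(L)\varrho$.
\end{lemma}
\begin{proof}
Uniformize $W$ and $D$ so that $z$ and the centre correspond to $0$. Then $\pi$ becomes a Blaschke product, and $|\pi(0)|$ is the product of the moduli of its zeros. So some zero $z'$ is at bounded hyperbolic distance from $z$. By the Schwarz--Pick lemma, the hyperbolic disc of radius $1/L$ about $z'$ is mapped into $\Pi$. Koebe's theorem concludes the proof.
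\end{proof}

\begin{proof}[Proof of Proposition \ref{area}]
By Lemma \ref{mod} and the Gr\"otzsch inequality, for integers $s<t$ we have
\begin{equation}\label{gr}
\operatorname{mod}\phi(\{s<\tau<t\})\geq c\int_s^t\frac{d\tau}{\omega(\tau)} .
\end{equation}
The area enclosed by an annulus of modulus $M$ in a bounded region is at most $Ce^{-4\pi M}$. This gives the estimate for $\Lambda(t)\subset D(t)$. To treat $\Lambda^*(t)$ we introduce discs $D_n$, open sets $\U_n$, and maps of bounded degree onto $D_n$.

\medskip
\textit{The setting under condition} (a). By Proposition \ref{tame}, there are integers $a'>a\geq\tau_0+1$ and a tame continuum in $\{a<\tau<a'\}$ which surrounds $\beta$. In each strip it contains a continuum joining the two sides. Let $\kappa$ be the union of these continua, one for each strip. Let $Z_n$ be the union of the translate of $\kappa$ by $\tau\mapsto\tau+n$ and of $\Lambda\cap\{a+n\leq\tau\leq a'+n\}$. It is a continuum. The component $D_n$ of its complement containing $\beta$ is simply connected, and
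$$D(a'+n)\subset D_n\subset D(a+n).$$
Let $E$ be the closure of the forward orbit of $\kappa$, of $\Lambda$ and of a small closed neighbourhood of $\infty$. It is tame. The forward orbit of $Z_n$ lies in $\N\cup E$, and $F^i(Z_n)\subset E$ for $i\geq n$. For large $n$ the set $D_n'$ is disjoint from $\N\cup E$. So the forward orbit of $\partial D_n'$ never meets $D_n'$.

Put $\U_n=\bigcup_{k\geq0}F^{-k}(D_n')$. For $z\in\U_n$, let $k$ be the first time at which $F^k(z)\in D_n'$, and let $W$ be the component of $F^{-k}(D_n')$ containing $z$. We use the standard first entry argument. For $i<k$ the set $F^i(W)$ cannot meet $\partial D_n'$, so it is disjoint from $D_n'$. Hence all points of $W$ have first entry time $k$, and the sets $W,\dots,F^k(W)$ are pairwise disjoint. Each critical point lies in at most one of them. So $F^{k+1}:W\to D_n$ has degree at most $2^{2d-2}$.

\medskip
\textit{The setting under condition} (b). Put $a=a'=0$, $D_n=D(n)$ and $\U_n=\Lambda^*(n)$. Define $E$ as above, without $\kappa$. For $z\in\U_n$, let $k$ be the integer in the definition of $\Lambda^*(n)$, and define $W$ as above. The points of $F^{-1}(\beta)\setminus\{\beta\}$ satisfy the hypothesis of Ma\~n\'e's Theorem. So for large $n$ the degree of $F^{k+1}:W\to D_n$ is again bounded.

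\medskip
In both settings $\Lambda^*(n+a')\subset\U_n$, and the sets $W,\dots,F^k(W)$ avoid $E$. Hence $\U_n$ is bounded, $W$ is simply connected, and $F^{k+1}:W\to D_n$ is holomorphic for $\sigma$. For a large integer $n$ put
$$t_1=n+a',\qquad t_2=t_1+2\omega(n),\qquad t_3=t_1+3\omega(n),\qquad n'=\lceil t_3\rceil .$$
Then $D(t_1)\subset D_n$, $D_{n'}\subset D(t_3)$ and $\U_{n'}\subset\U_n$. Moreover $\omega$ is comparable to $\omega(n)$ on $[t_1-\omega(n)/2,\,t_3]$.

\begin{claim}\label{porous}
If $\eta$ is small and $n\geq n_0$, then for every $z\in\U_{n'}$ there is a disc $\D(z',\varrho)\subset\phi(\U_n\setminus\U_{n'})$ with $|\phi(z)-z'|\leq C\varrho$.
\end{claim}
\begin{proof}
Let $k$ and $W$ be associated with $z$ as a point of $\U_n$, and put $v=F^{k+1}(z)\in D_n$.

\medskip
\textit{Case 1: $v\in D(t_2)$.} In the second setting this is the only case. Let $\Pi$ be the open box $t_2<\tau<t_3$ in the wide wedge. It is disjoint from $D_{n'}$, and its forward orbit lies in $E$. So the points of $W$ which $F^{k+1}$ maps into $\Pi$ belong to $\U_n\setminus\U_{n'}$.

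By (\ref{gr}), the annulus $\phi(\{t_1<\tau<t_2\})$ has modulus at least $c$. So $\phi(D(t_2))$, which contains $\phi(v)$ and $\phi(\Pi)$, has bounded hyperbolic diameter in $\phi(D_n)$.

On the wide wedge use the coordinates $((\tau-t_1)/\omega(n),\,y)$. In them $\phi$ is uniformly quasiconformal on the rectangle $(-1/2,3)\times(0,1)$, hence uniformly quasisymmetric on compact subsets. The point $p_1=(5/2,1/2)$ is the centre of $\Pi$, and the point $p_0=(0,1/2)$ is not in $D_n$. So $\phi(\Pi)$ contains a Euclidean disc about $\phi(p_1)$ of radius
$$c\,|\phi(p_1)-\phi(p_0)|\geq c\dist\big(\phi(p_1),\partial\phi(D_n)\big).$$
It therefore contains a hyperbolic disc of $\phi(D_n)$ of definite radius. We conclude by applying Lemma \ref{hole} to $\phi\circ F^{k+1}\circ\phi^{-1}$ on $\phi(W)$.

\medskip
\textit{Case 2: $v\notin D(t_2)$.} We are in the first setting. Put $Q=E\cap J$. Choose $\epsilon>0$ so small that the closure of $Q^{2\epsilon}$ misses $F^{-1}(\beta)\setminus\{\beta\}$. We also require that any set of diameter less than $\epsilon$ which meets $\{a\leq\tau\leq a'+2\}$ lies in $\N$, and that $\tau$ varies on it by less than $1$. Let $r$ and $\delta$ be given by Lemma \ref{pull}.

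Choose finitely many discs of a common radius $\rho<\delta/2$, compactly contained in $\A$, such that every point of $J$ is within $\delta/2$ of one of their centres. Take $\eta<\rho/2$. Since compact subsets of the Fatou set are tame, we can take $n_0$ so large that for $n\geq n_0$ the set $\U_n$ lies in $J^\delta$ and avoids these discs, and $D_n'$ avoids $Q^{2\epsilon}$.

Since $z\in\U_{n'}$ and $v\notin D_{n'}$, we have $v\in\U_{n'}$. So $v\notin\Lambda$, and $v$ lies in a strip. Let $m\geq n$ be the least integer with $\tau(v)-m\leq a'+2$. For $m$ steps the orbit of $v$ moves along the strip, and $F^m(v)\in\{a<\tau\leq a'+2\}$. Let $l\geq m$ be the first time at which $x=F^l(v)$ is outside $Q^r$. Such a time exists because the orbit must enter $D'_{n'}$. It has not done so before time $l$, so $x\in\U_{n'}\subset J^\delta$.

Let $O_l=\D(x,3\delta)$, and let $O_i$ be its pullback containing $F^i(v)$, for $0\leq i\leq l$. By Lemma \ref{pull} all the $O_i$ avoid $E$, and those with $i\geq m$ have diameter less than $\epsilon$. So $O_m$ lies in the strip, and $O_0$ is its translate by $m$. This has three consequences:
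\begin{itemize}
\item $F^l:O_0\to O_l$ has degree at most $d^{\#Q}$;
\item $\tau<t_2+1\leq t_3$ on $O_0$, so $O_0\cap D_{n'}=\varnothing$;
\item the sets $O_0,\dots,O_{l-1}$ lie in $\N\cup Q^{2\epsilon}$, so they avoid $D_n'$.
\end{itemize}
Since $F^l(Z_n)\subset E$, the set $O_0$ does not meet $Z_n$. Hence $O_0\subset D_n$.

Let $W'\subset W$ be the component of $F^{-(k+1)}(O_0)$ containing $z$. It is simply connected, and $F^{k+1+l}:W'\to O_l$ is proper, holomorphic for $\sigma$, and of bounded degree. One of our discs of radius $\rho$, say $\Pi$, lies in $\D(x,2\delta)$. By the last two consequences above, the points of $W'$ which are mapped into $\Pi$ belong to $\U_n\setminus\U_{n'}$.

Finally, $\phi(O_l)$ lies between the discs of radii $3\delta\pm\eta$ about $x$, and $\phi(\Pi)$ contains the disc of radius $\rho/2$ concentric with $\Pi$. So Lemma \ref{hole} applies to $\phi\circ F^{k+1+l}\circ\phi^{-1}$ on $\phi(W')$, with a uniform constant.
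\end{proof}

By Claim \ref{porous} and the Vitali covering lemma,
$$\area\phi(\U_{n'})\leq C\area\phi(\U_n\setminus\U_{n'}).$$
Thus $\area\phi(\U_{n'})\leq\theta\area\phi(\U_n)$, where $\theta=C/(C+1)<1$. The integral of $1/\omega$ from $n$ to $n'$ is bounded. Iterating the step $n\mapsto n'$ from $n_0$, and using $\Lambda^*(n+a')\subset\U_n$, we obtain the estimate for $\Lambda^*(t)$.
\end{proof}

\section{The Straightening Theorem}

\subsection{Opening the petals}

We first pass to a plane in which all the wedges have bounded width.

\begin{prop}\label{open}
Let $F$ be admissible with $\beta$ parabolic, and let $N$ be large. There is a homeomorphism $\phi$ of $\widehat\C$ such that:
\begin{enumerate}
\item $\phi^{-1}$ is a David homeomorphism, $\phi^*\sigma_0=\sigma_\infty$ a.e., and $\phi$ is locally quasiconformal on the Fatou set;
\item $\phi\circ F\circ\phi^{-1}$ is holomorphic outside $\phi(\Lambda)$;
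\item $\area\phi(\Lambda(t)\cup\Lambda^*(t))\leq Ce^{-\alpha t}$ for $t\geq N$, where now $C$ and $\alpha>0$ may depend on $N$.
\end{enumerate}
If $\beta$ is repelling, the same holds with $\phi=\id$ and $\sigma_\infty:=\sigma_0$.
\end{prop}
\begin{proof}
The last sentence is Proposition \ref{area}. Let $\beta$ be parabolic, and let $\phi_j$ be the principal solution of $\sigma_j$, so that $\phi_0=\id$. The structures $\sigma_j$ and $\sigma_{j+1}$ are at a distance bounded independently of $N$ and $j$. They agree outside $\Lambda(s_j)\cup\Lambda^*(s_j)$, where $s_j=\max(j,1)N$. Moreover
$$\int_{n_0}^{s_j}\frac{d\tau}{\omega_j(\tau)}\geq\log\frac N{n_0}+j-1 .$$
Suppose that $\sup|\phi_j-\id|\leq\eta$. Applying Proposition \ref{area} to $\phi_j$, and then (\ref{small}) to $\phi_{j+1}\circ\phi_j^{-1}$, we get
$$\sup|\phi_{j+1}-\phi_j|\leq C\big(N^{-\alpha}e^{-\alpha j}\big)^{1/p}.$$
Fix $N$ so large that the sum over $j$ of the right-hand sides is less than $\eta$. By induction all the $\phi_j$ satisfy the hypothesis of Proposition \ref{area}, and they converge uniformly to a continuous map $\phi$.

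At a point of depth $\tau>N$ we have
$$\Dil\sigma_j\leq C\tau/\omega_j(\tau)\leq C\min(\tau/N,\,j).$$
So if $\Dil\sigma_j>Cs$ at a point, with $s\geq1$, then $s<j$ and the depth of the point exceeds $sN$. Since $\omega_j=N$ on $[N,sN]$, Proposition \ref{area} shows that the image under $\phi_j$ of the set of such points has area at most $Ce^{-\alpha s}$. Thus the maps $\phi_j^{-1}$ are David homeomorphisms with uniform constants, and they stay within $\eta$ of the identity. By Tukia's theorem a subsequence converges uniformly to a David homeomorphism, which must be the inverse of $\phi$.

The Dirichlet integral of $\phi_j$ over a disc is at most a constant times the integral of the dilatation of $\phi_j^{-1}$ over the image. So it is bounded, and $\phi_j\to\phi$ weakly in $W^{1,2}_{loc}$. The Beltrami coefficients of the $\sigma_j$ converge pointwise to that of $\sigma_\infty$. Hence $\phi^*\sigma_0=\sigma_\infty$ a.e. On a compact subset of the Fatou set the depth is bounded, so the $\phi_j$ are uniformly quasiconformal there. This proves 1.

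Property 2 holds for each $\phi_j$ and passes to the limit. So does the estimate of Proposition \ref{area}, because the area of the image of an open set is lower semicontinuous. This proves 3.
\end{proof}

\subsection{Changing the external map}

\begin{teor}\label{thm}
Every admissible marked map $F$ is weakly hybrid conjugate to a marked map $G$ of the other type. The conjugacy is a homeomorphism of $\widehat\C$, and it is the composition of a David homeomorphism with the inverse of a David homeomorphism. If there is no inner petal, then as a map from the plane of the polynomial it is a David hybrid conjugacy.
\end{teor}
\begin{proof}
Let $b^*$ be the model which is not the model of $F$. Put $\Psi=\psi\circ H^{-1}$ if $F$ is a polynomial, and $\Psi=\psi\circ H$ otherwise. Define
$$\widetilde F=\begin{cases}F&\mbox{on }K,\\ \Psi\circ b^*\circ\Psi^{-1}&\mbox{on }\A,\end{cases}
\qquad\qquad
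\widetilde\sigma=\begin{cases}\sigma_0&\mbox{on }K,\\ \Psi_*\sigma_0&\mbox{on }\A.\end{cases}$$
By Lemma \ref{model}, $\widetilde F=F$ outside the union of the outer wedge and a compact set $L\subset\A$, which we may take to be a neighbourhood of $\infty$. The map $\widetilde F$ is a continuous branched covering of degree $d$, and it preserves $\widetilde\sigma$. Take $N$ so large that the orbit of $L$ avoids $D'(N)$, and let $\phi$ be given by Proposition \ref{open}.

\begin{claim}
The structure $\phi_*\widetilde\sigma$ is David. If $F$ is a parabolic map with no inner petal, it has bounded dilatation.
\end{claim}
\begin{proof}
We compare $\widetilde\sigma$ with $\sigma_\infty$, allowing constants to depend on $N$. On every wedge, $\sigma_\infty$ is at bounded distance from $d\tau^2+dy^2$, while $\widetilde\sigma$ is at bounded distance from $d\tau^2+dy^2$ or from $d\tau^2+\tau^2dy^2$. The orbit of a point of $\Lambda^*(N)$ avoids $L\cup\Lambda$ until it enters $\Lambda(N)$, so both structures are obtained there by pulling back by $F$. Hence at depth $\tau>N$ their relative dilatation is at most $C\tau$. It is bounded if $F$ is a parabolic map whose only wedge is the outer one.

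Outside $\Lambda(N)\cup\Lambda^*(N)$ we have $\sigma_\infty=\sigma_0$, and $\widetilde\sigma=\sigma_0$ on $K$. The orbit of a point of $\A$ meets the union of $L$ and the outer wedge. For almost every point outside $\Lambda(N)\cup\Lambda^*(N)$, it first does so in $L$ or in the part $\tau\leq N$ of the wedge. On this compact set $\widetilde\sigma$ has bounded dilatation, and so the same bound holds at the point. The claim now follows from Proposition \ref{open}(3).
\end{proof}

Let $\Phi$ be a David homeomorphism with $\Phi^*\sigma_0=\phi_*\widetilde\sigma$. Put
$$\varphi=\Phi\circ\phi,\qquad G=\varphi\circ\widetilde F\circ\varphi^{-1},$$
and normalize $\Phi$ so that $\varphi(\Psi(0))=\infty$. We have $\varphi^*\sigma_0=\widetilde\sigma$ a.e., and $\varphi$ is locally quasiconformal on the Fatou set of $F$. So $\varphi$ is conformal in the interior of $K$, the map $\varphi\circ\Psi$ is conformal on $\D$, and $G$ is holomorphic on $\varphi(\widehat\C\setminus J)$.

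Let $x\in J\setminus\{\beta\}$ be a noncritical point. Near $x$ we have $\widetilde F=F$. Near $\phi(x)$ the map $\widehat F=\phi\circ F\circ\phi^{-1}$ is conformal, by Proposition \ref{open}(2), and it preserves $\phi_*\widetilde\sigma$. So $\Phi\circ\widehat F$ and $\Phi$ are David homeomorphisms solving the same equation near $\phi(x)$. Hence $G=\Phi\circ\widehat F\circ\Phi^{-1}$ is conformal near $\varphi(x)$. The finitely many remaining points are removable, and $G$ is a rational map of degree $d$.

The invariant domain $\varphi(\A)$ lies in the Fatou set of $G$. Its boundary lies in the Julia set, since topologically repelling periodic points are dense in it. So $(G,\varphi\circ\Psi)$ is a marked map with model $b^*$. As $\Psi$ maps the wedge of $b^*$ onto the outer wedge, $\varphi$ respects the markings. Thus it is a weak hybrid conjugacy.

Suppose that there is no inner petal. If $F$ is a polynomial, then $\phi=\id$ and $\varphi=\Phi$ is David. Otherwise $\Phi$ is quasiconformal, and $\varphi^{-1}=\phi^{-1}\circ\Phi^{-1}$ is David. In both cases the map is conformal a.e.\ on the filled Julia set, because $\widetilde\sigma=\sigma_0$ on $K$.
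\end{proof}

\subsection{Uniqueness}

\begin{lemma}\label{glue}
Let $\chi$ be a weak hybrid conjugacy between two marked maps $(F_1,\psi_1)$ and $(F_2,\psi_2)$ of the same type. Then the map $\widetilde\chi$, equal to $\chi$ on $K_1$ and to $\chi_0=\psi_2\circ\psi_1^{-1}$ on $\A_1$, is a homeomorphism of $\widehat\C$ conjugating $F_1$ to $F_2$.
\end{lemma}
\begin{proof}
The map $\chi$ induces an orientation preserving homeomorphism of the circle of prime ends, which fixes $1$. It commutes with $b$ at every point where $\psi_1$ has a radial limit different from the marked point, and hence everywhere. So it is the identity.

It suffices to show that $\chi_0-\chi$ tends to $0$ at $K_1$. Let $u\in\D$ be close to the circle. Consider the curves which go from $u$ to $ue^{it}$ along a circle, with $|t|\leq1-|u|$, and then radially to the unit circle. By Koebe's theorem and the Cauchy--Schwarz inequality, the average length of their images under $\psi_i$ is at most $C\big(\area\psi_i\{2|u|-1<|z|<1\}\big)^{1/2}$. This tends to $0$ as $|u|\to1$.

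So one of these curves has short images under both $\psi_1$ and $\psi_2$. Let $x_1$ and $x_2$ be their endpoints. Since $\chi$ induces the identity on prime ends, Lindel\"of's theorem gives $\chi(x_1)=x_2$. By uniform continuity of $\chi$, both $\chi(\psi_1(u))$ and $\chi_0(\psi_1(u))=\psi_2(u)$ are close to $x_2$.
\end{proof}

\begin{prop}\label{unic}
\
\begin{enumerate}
\item Two marked polynomials which are David hybrid conjugate to the same map coincide.
\item Two marked parabolic maps to which the same marked polynomial is David hybrid conjugate coincide.
\end{enumerate}
\end{prop}
\begin{proof}
We use two elementary facts. First, for a David homeomorphism $\varphi$ and a smooth map $u$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
\int_S|D(u\circ\varphi)|\leq\left(\int_S\Dil(\varphi^*\sigma_0)\right)^{1/2}\left(\int_{\varphi(S)}|Du|^2\right)^{1/2}.
\end{equation}
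By approximation, $u\circ\varphi\in W^{1,1}_{loc}$ for every continuous $u\in W^{1,2}_{loc}$.

Second, let $v$ be a continuous function near a compact set $K$, which vanishes on $K$ and is of class $W^{1,1}$ outside $K$. Then $v$ is of class $W^{1,1}$ across $K$, and $Dv=0$ a.e.\ on $K$. This is seen by truncating the real and imaginary parts of $v$ near the value $0$.

Let $\varphi_1$ and $\varphi_2$ be the two given conjugacies. For 1, put $\chi=\varphi_2^{-1}\circ\varphi_1$. By the first fact $\chi\in W^{1,1}_{loc}$, and by the chain rule $\bar\partial\chi=0$ a.e.\ on $K_1$. The conformal map $\chi_0$ has finite Dirichlet integral near $K_1$. So Lemma \ref{glue} allows us to apply the second fact to $\widetilde\chi-\chi$. We get $\widetilde\chi\in W^{1,1}_{loc}$ and $\bar\partial\widetilde\chi=0$ a.e. By Weyl's lemma, $\widetilde\chi$ is an affine conjugacy.

For 2, put $\chi=\varphi_2\circ\varphi_1^{-1}$, and let $K$ be the filled Julia set of the polynomial. By (\ref{cs}), the derivative of $\chi_0\circ\varphi_1$ is integrable near $K$. So the second fact applies to $\widetilde\chi\circ\varphi_1-\varphi_2$. Hence $\widetilde\chi\circ\varphi_1$ is a homeomorphism of class $W^{1,1}_{loc}$ which solves the same Beltrami equation as $\varphi_1$, both on $K$ and outside it. By the uniqueness part of the David Integrability Theorem, $\widetilde\chi$ is conformal, and so it is an affine conjugacy.

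In both cases $\widetilde\chi\circ\psi_1=\psi_2$, so the markings agree.
\end{proof}

\end{document}
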